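# A short proof of Yu's theorem on the K-theory of group algebras over the Schatten class operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that the Farrell–Jones assembly map with coefficients in the ring $\mathcal S$ of Schatten class operators is rationally injective for every group. We give a short proof using one cyclic cocycle and an induction over skeleta. We also prove the required properties of $\mathcal S$, which earlier proofs quote, starting from a one-line Eilenberg swindle in $K_1$.

## 1. Introduction

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space. Let $\mathcal L^p$ be the Schatten ideals on $\mathcal H$, and put $\mathcal S=\bigcup_{p\ge1}\mathcal L^p$.

**Theorem 1 (Yu).** *For every group $G$ and every $n\in\mathbb Z$, the assembly map in nonconnective algebraic K-theory*
$$H_n^G(E_{\mathcal{VCY}}G;\mathbf K_{\mathcal S})\longrightarrow K_n(\mathcal SG)$$
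*is rationally injective.*

### Previous proofs

Yu [Yu] constructs a Chern character with values in a cyclic simplicial homology of Rips complexes. He then uses controlled topology to prove that it is local.

The simplest previous proof I know is due to Cortiñas and Tartaglia [CTa]. They pass from $\mathcal S$ to $\mathcal L^1$ by excision and nilinvariance of homotopy K-theory, and then map to periodic cyclic homology. Their argument uses Cuntz–Quillen excision, the computation of the cyclic homology of group algebras, and a comparison with the topological Chern character.

Both proofs quote from Cortiñas and Thom [CTh] the computation of $K_*(\mathcal S)$ and K-regularity. These are proved there using excision for infinitesimal K-theory and a diffeotopy invariance theorem.

### What is new

The contribution of this paper is the proof, which has two parts.

1. **The operator trace is used only on the source of the assembly map, and in one degree (§3).** Assembly in ordinary cyclic homology is injective for every coefficient algebra, for an elementary reason. So a class in the kernel of K-theory assembly has zero Chern character *before* assembly. Periodicity moves the leading cellular term of the class into $K_0$ of finite groups, where one cocycle detects it. The only Chern character we compute is that of a single idempotent.

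2. **The properties of $\mathcal S$ follow from a swindle (§4).** There is a Hilbert–Schmidt operator $D$ with $D\cong 1\oplus\frac12D\oplus\frac12D$. This forces exponentials to vanish in $K_1$, from which we deduce both periodicity and K-regularity.

Section 3 replaces the argument of [CTa], and Section 4 replaces the results imported from [CTh]. None of the tools listed under "Previous proofs" is needed, except that homotopy K-theory appears once, in the standard reduction to finite subgroups. Apart from classical facts about algebraic and topological K-theory, we quote three general theorems, (C), (D) and (E) below. All three are also used in [CTa].

Several ideas are borrowed. The cocycle is Connes's [Co] and also underlies Yu's character. Yu likewise shifts degrees with a Bott element. Lemma 3 is due to Lück and Reich [LR, Theorem 1.7]; we include a proof. Obtaining periodicity from classes in degrees $\pm2$ is Karoubi's method for the compact operators [Ka, KW]. The swindle is in the spirit of the commutator constructions of [PT] and [BS].

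## 2. Conventions and quoted results

Algebras and their algebraic tensor products are over $\mathbb C$, and $J^+=J\oplus\mathbb C$ is the unitization. For an abelian group $M$, put $M_{\mathbb C}=M\otimes_{\mathbb Z}\mathbb C$. We write $\mathcal B$ and $\mathcal K$ for the bounded and the compact operators, and we fix a rank one projection $e$.

We use the framework of Davis and Lück [DL]. A functor $\mathbf E$ from $G$-orbits to spectra, or to chain complexes, defines a homology theory $H_*^G(-;\mathbf E)$. Assembly is the map induced by projection to a point. Objectwise equivalences of such functors are treated as invertible. For a $G$-CW complex $X$ with skeleta $X_j$,
$$H_n^G(X_j,X_{j-1};\mathbf E)=\bigoplus_\sigma\pi_{n-j}\mathbf E(G/G_\sigma),\tag{1}$$
where $\sigma$ runs over representatives of the orbits of $j$-cells.

For an orbit $O=G/H$, let $\mathcal G(O)$ be the groupoid with object set $O$ and arrows $g\colon s\to gs$. For a unital algebra $R$, put $\mathbf K_R(O)=K(R\mathcal G(O))\simeq K(RH)$. For a nonunital algebra $J$, put
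$$\mathbf K_J=\operatorname{fib}(\mathbf K_{J^+}\to\mathbf K_{\mathbb C}).$$
Excision (§4.1) gives $\mathbf K_{\mathcal S}(G/H)\simeq K(\mathcal SH)$. It also shows that unitizing $\mathcal S$ over $\mathbb Z$ gives an equivalent functor.

We use the following results.

**(A) Basic algebraic K-theory** [We; see BGT for products]. K-theory is Morita invariant, commutes with finite products and filtered colimits, and has natural associative external products at the level of spectra. Every ring extension has a long exact sequence in degrees $\le0$. For unital $R$, the group $K_0(R)$ is a natural retract of $K_1(R[z^{\pm1}])$. Put $NK_n(R)=\ker(K_n(R[t])\to K_n(R))$. By Higman's trick, for unital $R$ every element of $NK_1(R)$ is $[1-t\nu]$ for a nilpotent matrix $\nu$ over $R$.

**(B) Basic topological K-theory** [Ka, KW, Ro]. For $C^*$-algebras there is a natural map of spectra $K\to K^{\rm top}$. It is the identity on $K_0$ and respects products and boundary maps in all degrees. We have $K_*^{\rm top}(\mathcal K)=\mathbb Z[\xi^{\pm1}]$ with $\deg\xi=2$. The ideals $\mathcal L^p$ and $\mathcal S$ are dense in $\mathcal K$ and closed under holomorphic functional calculus, so
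$$K_0(\mathcal L^p)=K_0(\mathcal S)=K_0(\mathcal K)=\mathbb Z\cdot[e].$$

**(C) Excision** [SW, Theorem C]. Suppose that any finitely many elements $a_i$ of a ring $I$ can be written as $a_i=b_ixy$ with $b_i,x,y\in I$, where $x$ and $xy$ have the same left annihilator in $I$. Then $I$ satisfies excision: $K(I)\to K(R)\to K(R/I)$ is a fibre sequence whenever $I$ is an ideal of $R$.

**(D) The Chern character** [Mc, §4.4; CE, §8.1; Lo, §8.3]. Let $C^\lambda(\mathcal C)$ be Connes's cyclic complex of a $\mathbb C$-linear category $\mathcal C$, with differential $b$. For each $m\ge0$ there is a natural map of spectra
$$\operatorname{ch}_m\colon K(\mathcal C)\to\Sigma^{-2m}C^\lambda(\mathcal C).$$
It is the Goodwillie–Jones character followed by the canonical map $HC^-_*\to HC_{*+2m}$. It sends the class of an idempotent $q$ to $c_m[q^{\otimes(2m+1)}]$, where $c_m$ is a nonzero constant.

**(E) Change of family** [BL, Theorem 0.5 and Lemma 2.2]. Let $\mathbf{KH}_R=|\mathbf K_{R[\Delta^\bullet]}|$, where $R[\Delta^k]\cong R[t_1,\dots,t_k]$. For every unital ring $R$, the map
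$$H_*^G(E_{\mathcal{FIN}}G;\mathbf{KH}_R)\to H_*^G(E_{\mathcal{VCY}}G;\mathbf{KH}_R)$$
is an isomorphism. The cited results apply because virtually cyclic groups act on trees with finite stabilizers.

## 3. Proof of the theorem

We need the following properties of $\mathcal S$. They are proved in §4, independently of this section.

**Proposition 2.** *Let $A$ be a unital algebra.*

(a) *$K_1(\mathcal S)=0$.*

(b) *There is an equivalence $\Sigma^2\mathbf K_{\mathcal S}\simeq\mathbf K_{\mathcal S}$ of functors on $G$-orbits. There are also isomorphisms $K_n(\mathcal S\otimes A)\cong K_{n+2}(\mathcal S\otimes A)$, natural in $A$.*

(c) *$NK_n(\mathcal S\otimes A)=0$ for all $n$.*

Put $X=E_{\mathcal{FIN}}G$. For a unital algebra $R$, put $C_R^\lambda(O)=C^\lambda(R\mathcal G(O))$.

**Lemma 3.** *The map $H_*^G(X;C_R^\lambda)\to H_*^G(\mathrm{pt};C_R^\lambda)$ is injective.*

*Proof.* A cycle of $k+1$ composable arrows in $\mathcal G(O)$ is a tuple $(g_0,\dots,g_k)$ together with a point of $O$ fixed by $g_0\cdots g_k$. So the Hochschild chains of degree $k$ form the functor
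$$O\longmapsto\bigoplus_{(g_0,\dots,g_k)}R^{\otimes(k+1)}\otimes\mathbb C[O^{g_0\cdots g_k}].$$
Averaging over signed rotations makes the degree $k$ term of $C_R^\lambda$ a natural direct summand of this functor. Faces and rotations preserve the conjugacy class of $g_0\cdots g_k$. Hence $C_R^\lambda=C^{\rm fin}\oplus C^\infty$, according to whether this product has finite or infinite order.

The homology of a $G$-CW complex $Y$ with coefficients in $O\mapsto\mathbb C[O^g]$ is $H_*(Y^g;\mathbb C)$, since the cellular chain complexes coincide. The space $X^g$ is contractible if $g$ has finite order, and empty otherwise. Thus assembly is an isomorphism for each term of $C^{\rm fin}$, and has zero source for each term of $C^\infty$.

Filter by degree, apply the five lemma, and pass to the union. The same two statements follow for the complexes $C^{\rm fin}$ and $C^\infty$ themselves. ∎

Let $T(O)$ be the complex vector space with basis the conjugacy classes of automorphisms in $\mathcal G(O)$. Thus $T(G/H)=\mathbb CH/[\mathbb CH,\mathbb CH]$. We regard $T$ as a complex concentrated in degree $0$, so that $H_*^G(-;T)$ is ordinary Bredon homology.

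**Lemma 4.** *Let $J=\mathcal L^{2m+1}$. There is a natural map $\chi\colon\mathbf K_J\to T$ with the following properties.*

(i) *For finite $H$, it induces an isomorphism $\pi_0\mathbf K_J(G/H)_{\mathbb C}\to T(G/H)$.*

(ii) *The induced map $H_n^G(X;\mathbf K_J)_{\mathbb C}\to H_n^G(X;T)$ vanishes on the kernel of assembly.*

*Proof.* Put $R=J^+$, and write $\bar a$ for the component in $J$ of $a\in R$. By Hölder's inequality,
$$\varphi(a_0,\dots,a_{2m})=\operatorname{Tr}(\bar a_0\cdots\bar a_{2m})$$
is defined. It is invariant under rotation, and it vanishes if some $a_i=1$.

We check that $\varphi b(a_0,\dots,a_{2m+1})=0$. We may assume that each $a_i$ lies in $J$ or equals $1$. If all lie in $J$, we get an alternating sum of $2m+2$ equal terms. Otherwise we may rotate so that $a_0=1$. Then only the first and last faces contribute, and they cancel.

For a cycle $(f_0,\dots,f_{2m})$ of arrows in $\mathcal G(O)$, set
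$$\tau(a_0f_0\otimes\cdots\otimes a_{2m}f_{2m})=\varphi(a_0,\dots,a_{2m})\,[f_0\cdots f_{2m}]\in T(O).$$
Faces and rotations do not change the conjugacy class of the composite arrow. So $\tau$ is invariant under rotation and $\tau b=0$. In other words, $\tau$ is a natural chain map $\Sigma^{-2m}C_R^\lambda\to T$. Define $\chi$ as the composite
$$\mathbf K_J\longrightarrow\mathbf K_R\xrightarrow{\ \operatorname{ch}_m\ }\Sigma^{-2m}C_R^\lambda\xrightarrow{\ \tau\ }T.$$

(i) The algebra $\mathbb CH$ is a product of matrix algebras. Choose a minimal idempotent $q_i$ in each factor. By Morita invariance and (B), the classes $[e\otimes q_i]$ form a $\mathbb Z$-basis of $\pi_0\mathbf K_J(G/H)$. By (D), their images are the elements $c_m[q_i]$. These form a $\mathbb C$-basis of $T(G/H)$.

(ii) Suppose that $x$ assembles to zero. By naturality, so does $\operatorname{ch}_m(x)\in H^G_{n+2m}(X;C_R^\lambda)$. Lemma 3 gives $\operatorname{ch}_m(x)=0$, and hence $\chi(x)=0$. ∎

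**Proof of Theorem 1.** By Proposition 2(c), applied to polynomial rings over $\mathbb CH$ for all subgroups $H$, the map
$$\mathbf K_{\mathcal S}\to\operatorname{fib}(\mathbf{KH}_{\mathcal S^+}\to\mathbf{KH}_{\mathbb C})$$
is an equivalence. By (E), we may therefore replace $E_{\mathcal{VCY}}G$ by $X$. We may also tensor with $\mathbb C$ instead of $\mathbb Q$. Every homology class on $X$ comes from a skeleton, so it suffices to prove the following claim.

> For all $j\ge-1$ and all $n$, if $y\in H_n^G(X_j;\mathbf K_{\mathcal S})_{\mathbb C}$ assembles to zero, then its image in $H_n^G(X;\mathbf K_{\mathcal S})_{\mathbb C}$ is zero.

We use induction on $j$, starting from $X_{-1}=\emptyset$. For the inductive step, it is enough to show that the image of $y$ on $X$ also comes from $X_{j-1}$.

*Suppose that $n-j$ is odd.* For finite $H$, Morita invariance shows that $K_{n-j}(\mathcal SH)$ is a sum of copies of $K_{n-j}(\mathcal S)$. This group is zero by Proposition 2(a) and (b). By (1), the class $y$ comes from $X_{j-1}$.

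*Suppose that $n-j$ is even.* The periodicity in Proposition 2(b) commutes with all maps of $G$-spaces, including the map to a point. So we may assume that $n=j$.

K-theory and $H_*^G$ commute with filtered colimits of coefficients. Hence, for $J=\mathcal L^{2m+1}$ with $m$ large, $y$ lifts to a class $y'\in h_j(X_j)$ that still assembles to zero. Here we write
$$h_*=H_*^G(-;\mathbf K_J)_{\mathbb C},\qquad \bar h_*=H_*^G(-;T).$$
By (1) and Lemma 4(i), for every $k$ we have an isomorphism
$$\chi\colon h_k(X_k,X_{k-1})\xrightarrow{\ \cong\ }\bar h_k(X_k,X_{k-1}).\tag{2}$$

By Lemma 4(ii), the class $\chi(y')$ dies in $\bar h_j(X)$. This group equals $\bar h_j(X_{j+1})$, because $\bar h$ is ordinary homology. The exact sequence of the pair $(X_{j+1},X_j)$ and (2) now give $w\in h_{j+1}(X_{j+1},X_j)$ with
$$\chi(y'-\partial w)=0.$$
By (2) again, $y'-\partial w$ maps to zero in $h_j(X_j,X_{j-1})$, so it comes from $X_{j-1}$. It has the same image on $X$ as $y'$. Mapping the coefficients from $J$ to $\mathcal S$ completes the induction. ∎

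## 4. The coefficient ring

We now prove Proposition 2. Throughout, $A$ is a unital algebra.

### 4.1. Excision and stability

*The ring $\mathcal S^{\otimes k}\otimes A$ satisfies excision for every $k\ge1$.*

To see this, write finitely many given elements as sums of elementary tensors. Let $s_1,\dots,s_r\in\mathcal S$ be the operators that occur, together with one injective operator. Then
$$h=\Big(\sum_i s_i^*s_i\Big)^{1/6}$$
lies in $\mathcal S$ and has dense range. Since $s_i^*s_i\le h^6$, we have $s_i=v_ih^3=(v_ih)h^2$ with $v_i$ bounded. Put $x=h^{\otimes k}\otimes1$. Each given element is then of the form $b_ix^2$ with $b_i\in\mathcal S^{\otimes k}\otimes A$. Right multiplication by $x$ is a tensor product of injective linear maps, so $x$ and $x^2$ have zero left annihilator. Thus (C) applies.

Fix a unitary $\mathcal H\otimes\mathcal H\cong\mathcal H$. The tensor product of operators then gives a homomorphism $\mu\colon\mathcal S\otimes\mathcal S\to\mathcal S$. For any algebra $I$, define $\iota\colon I\to\mathcal S\otimes I$ by $\iota(a)=e\otimes a$.

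For $I=\mathcal S\otimes A$, the composite $\mu\iota\colon I\to I$ is the corner inclusion $I\to M_2(I)$ followed by an isomorphism. By excision and Morita invariance,
$$(\mu\iota)_*\ \text{ is an automorphism of }K_*(\mathcal S\otimes A).\tag{3}$$

### 4.2. The swindle

Let $V$ be a separable Hilbert space, and let $u\in1+\mathcal S(V)\otimes A$ be invertible. Embed $V$ isometrically in some $\mathcal H^k$ and extend $u$ by the identity. This gives a class $[u]\in K_1(\mathcal S\otimes A)$, and every class arises in this way.

The class does not depend on the embedding. Indeed, any two embeddings differ by a unitary after $k$ is increased. By excision, $K_1(\mathcal S\otimes A)=K_1(\mathcal B\otimes A,\mathcal S\otimes A)$. By the relative Whitehead lemma, conjugation by $GL(\mathcal B\otimes A)$ acts trivially on this group. So $[u]$ is invariant under unitary equivalence, and it is additive for products and direct sums.

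**Lemma 5.** *Let $a\in\mathcal S(V)\otimes A$. If $a$ is nilpotent, or if $A=\mathbb C$, then $[\exp a]=0$ in $K_1(\mathcal S\otimes A)$.*

*Proof.* Let
$$D=\operatorname{diag}\big(1,\tfrac12,\tfrac12,\tfrac14,\tfrac14,\tfrac14,\tfrac14,\dots\big),$$
where $2^{-k}$ occurs $2^k$ times. Then $D\in\mathcal L^2$, and $D$ is unitarily equivalent to $1\oplus\frac12D\oplus\frac12D$ on $\mathbb C\oplus\mathcal H\oplus\mathcal H$. Therefore
$$[\exp(D\otimes a)]=[\exp a]+2\big[\exp(\tfrac12D\otimes a)\big]=[\exp a]+[\exp(D\otimes a)].\qquad∎$$

**Proof of Proposition 2(a).** An invertible $u\in1+\mathcal S(V)$ has countable spectrum. So the spectrum misses some ray from the origin other than the positive real axis. On the complement of that ray, choose the logarithm with $\log1=0$, and write $\log z=(z-1)f(z)$ with $f$ holomorphic. Then $u=\exp a$ with $a=(u-1)f(u)\in\mathcal S(V)$. Now apply Lemma 5. ∎

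### 4.3. Periodicity

**Proof of Proposition 2(b).** Let $\mathcal C$ be $A$ or $\mathbb C\mathcal G(O)$. Consider the external product
$$K(\mathcal S^+)\wedge K(\mathcal S^+\otimes\mathcal C)\to K(\mathcal S^+\otimes\mathcal S^+\otimes\mathcal C).$$
Take fibres along the two augmentations $\mathcal S^+\to\mathbb C$, use excision, and apply $\mu$. This gives a pairing, natural in $\mathcal C$,
$$K(\mathcal S)\wedge K(\mathcal S\otimes\mathcal C)\to K(\mathcal S\otimes\mathcal S\otimes\mathcal C)\to K(\mathcal S\otimes\mathcal C).$$

Multiplication by $[e]$ is the automorphism (3). The pairing is associative up to the map induced by an automorphism of $\mathcal S$, because $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ are unitarily conjugate.

It therefore suffices to find $\beta\in K_2(\mathcal S)$ and $\beta'\in K_{-2}(\mathcal S)$ with $\beta\beta'=\beta'\beta=[e]$. Both composites of the two multiplication maps are then automorphisms, so multiplication by $\beta$ is the required equivalence.

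By (B), the comparison map
$$c\colon K_*(\mathcal S)\to K_*^{\rm top}(\mathcal K)=\mathbb Z[\xi^{\pm1}]$$
is multiplicative, and it is bijective in degree $0$. So we need only show that it is onto in degrees $\pm2$; preimages of $\xi$ and $\xi^{-1}$ then serve as $\beta$ and $\beta'$.

*Degree $2$.* Let $\ell$ be a prime. The map $K_2(\mathbb C;\mathbb Z/\ell)\to K_2^{\rm top}(\mathbb C;\mathbb Z/\ell)=\mathbb Z/\ell$ is onto. This is the usual Bott element: the fibration $B(\mathbb Z/\ell)\to BU(1)\xrightarrow{\ell}BU(1)$ shows that a generator of $\pi_2(BU(1);\mathbb Z/\ell)$ comes from the discrete group of $\ell$-th roots of unity.

Using $\iota\colon\mathbb C\to\mathcal S$, we see that $K_2(\mathcal S;\mathbb Z/\ell)\to K_2^{\rm top}(\mathcal K;\mathbb Z/\ell)$ is onto. Its source is $K_2(\mathcal S)/\ell$, because $K_1(\mathcal S)=0$. Thus the subgroup $c(K_2(\mathcal S))$ of $\mathbb Z\xi$ surjects onto $\mathbb Z/\ell$ for every prime $\ell$. It is therefore all of $\mathbb Z\xi$.

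*Degree $-2$.* Regard $\Omega=t(1-t)\mathbb C[t]$ as an algebra of continuous functions on the circle $[0,1]/(0\sim1)$. The Fourier coefficients of $f\in\Omega$ are $O(k^{-2})$. For the Hardy projection $P$, this gives
$$\|[P,f]\|_2^2=\sum_k|k|\,|\hat f(k)|^2<\infty.$$
Hence the operators $PfP+s$ on the Hardy space, with $f\in\Omega$ and $s\in\mathcal S$, form an algebra $\mathcal T$. We obtain two extensions
$$0\to\Omega\to t\mathbb C[t]\xrightarrow{\ t=1\ }\mathbb C\to0,\qquad 0\to\mathcal S\to\mathcal T\to\Omega\to0.$$
They map to the cone extension and the reduced Toeplitz extension of $C^*$-algebras. The boundary maps of the latter,
$$K_0^{\rm top}(\mathbb C)\to K_{-1}^{\rm top}(C_0(0,1))\to K_{-2}^{\rm top}(\mathcal K),$$
are isomorphisms. So $c$ sends $\partial\partial[1]\in K_{-2}(\mathcal S)$ to a generator. ∎

### 4.4. Homotopy invariance

**Proof of Proposition 2(c).** By (b), it suffices to treat $n=0$ and $n=1$. Apply the natural retraction in (A) to the split surjection $\mathcal S^+\otimes A\to A$. It shows that $NK_0(\mathcal S\otimes A)$ is a retract of $NK_1(\mathcal S\otimes A[z^{\pm1}])$. So only $n=1$ remains.

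For every unital algebra $R$, the map $\iota_*\colon NK_1(R)\to NK_1(\mathcal S\otimes R)$ is zero. Indeed, each element of the source is $[1-t\nu]=[\exp a]$, where $a=\log(1-t\nu)$ is a nilpotent matrix over $R[t]$. Its image $[\exp(e\otimes a)]$ vanishes by Lemma 5.

Now take $I=\mathcal S\otimes A$ and $R=I^+$. The composite
$$NK_1(I)\xrightarrow{\ \iota_*\ }NK_1(\mathcal S\otimes I)\longrightarrow NK_1(\mathcal S\otimes R)$$
factors through the zero map just considered. The first arrow is injective by (3). The second is injective by excision for the split extension
$$0\to\mathcal S\otimes I[t]\to\mathcal S\otimes R[t]\to\mathcal S[t]\to0.$$
Hence $NK_1(I)=0$. ∎

This completes the proof of Proposition 2, and with it the proof of Theorem 1.
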